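\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}

\title{A note on generics and amenability in simple $n$-dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show (Proposition 2.1) that in a group with a simple theory, proximal generic types can be exchanged at any entry of an array of products of independent generics. We deduce (Propositions 3.2 and 3.3) that every group type-definable in a simple $n$-dependent theory is definably amenable, and that each of its generic definable subsets has finitely many translates covering the group. This settles positively, for $n$-dependent theories and every $n$, the question whether groups in simple theories are definably amenable. Without $n$-dependence the answer is known to be negative \cite{CHK}.
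\end{abstract}

\section{Introduction and preliminaries}

This note concerns groups whose theory is both simple and $n$-dependent. For $n=1$ these are the stable groups. For larger $n$ there are unstable examples, such as vector spaces over finite fields with multilinear forms \cite{Hem,CH}, and Hempel \cite{Hem} asked which results about stable theories remain true. We prove that for any type-definable group $G$ in such a theory: (i) $G$ is definably amenable; (ii) a definable subset of $G$ has no forking translate if and only if finitely many of its translates cover $G$; (iii) $G^{00}_A=G^0_A$ for every $A$; and (iv) if $G$ is definable, it acts on the translates of any definable set, modulo nongeneric sets, through a uniformly locally finite quotient. It also follows that an infinite definable field has a unique generic type.

For stable groups all of this is classical, with a finite quotient in (iv). Pillay \cite{Pil} extended the theory of generic types to simple theories, where (ii) can fail, while (iii) is known in the supersimple case \cite{Wag}. Whether groups in simple theories are definably amenable was open for about ten years, until Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey \cite{CHK} found a counterexample. They posed the general problem of determining which model-theoretic properties rule out definable paradoxical decompositions, and showed that smallness is one. Chernikov \cite{Che} has since shown that in a simple theory even a type with bounded orbit does not guarantee amenability, although it does under $NIP$ \cite{CS}. Also $n$-dependence alone is not enough, as $SL_2(\mathbb R)$ shows. By (i), simplicity and $n$-dependence together suffice, with no assumption on orbits, ranks or the number of types.

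The point of the proof is that $G$ acts distally on its generic types. We show that two distinct proximal generic types can be placed in any prescribed pattern on an array $(a^1_{c_1}\cdots a^k_{c_k})_c$ of products, and this contradicts $n$-dependence. Changing one vertex of a configuration to a proximal point is a familiar idea for dynamical cubes \cite{HKM,GGY}, and it was used to produce independence along cubes in \cite{DDMSY}. Those arguments use a group acting on the space of cubes. Here the arrays have arbitrary side length, the group is arbitrary, and we have no minimality. We use instead the independence theorem, which is applied to generic types much as in \cite{PSW}.

Throughout, $T$ is a complete simple theory with monster model $\monster$, and $G$ is a group type-definable over $\emptyset$. Sets of parameters and models are small. By a definable subset of $G$ we mean a relatively definable one, with parameters. A \emph{Keisler measure} on $G$ is a finitely additive probability measure on these subsets, and $G$ is \emph{definably amenable} if there is one which is invariant under left translation. We write $[m]=\{0,\dots,m-1\}$.

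An element $g\in G$ is \emph{generic over $A$} if, for every $a\in G$ independent from $g$ over $A$, the product $ag$ is independent from $Aa$ over $\emptyset$. We then call $\tp(g/A)$ generic. For the following see Section 3 of \cite{Pil} or Chapter 4 of \cite{Wag}.

\begin{fact}\label{generics}
(i) Generic elements exist over every set. If $A\subseteq B$, then $g$ is generic over $B$ iff it is generic over $A$ and independent from $B$ over $A$.
\newline
(ii) If $g$ is generic over $A$ and $a\in G\cap\dcl(A)$, then $ag$, $ga$ and $g^{-1}$ are generic over $A$.
\newline
(iii) An $A$-definable set $X\subseteq G$ contains an element generic over $A$ iff no left translate of $X$ forks over $\emptyset$. Such an $X$ is called \emph{generic}. A complete type in $G$ is generic iff all its formulas are.
\newline
(iv) For each formula $\phi(x,y)$, the set of $b$ for which $\phi(x,b)$ defines a generic subset of $G$ is type-definable over $\emptyset$.
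\end{fact}

So the nongeneric sets form a proper ideal, invariant under translations on either side and under inversion. We write $X\sim Y$ when $X\triangle Y$ is nongeneric. The generic types over $A$ form a compact space, which we denote by $Z(A)$.

A tuple from $G$ is \emph{generic over $A$} if its entries are generic over $A$ and independent over $A$. Equivalently, each entry is generic over $A$ together with the other entries. An \emph{elementary move} replaces one entry $g$ by $agb$, where $a$ and $b$ lie in the subgroup generated by the other entries. Elementary moves are invertible, and by Fact \ref{generics} they preserve genericity of tuples.

We use the independence theorem of \cite{KP} in its iterated form.

\begin{fact}\label{IT}
Let $M$ be a model and let $w_0,\dots,w_{m-1}$ be independent over $M$. Suppose that $e_0,\dots,e_{m-1}$ have the same type over $M$, and that each $e_i$ is independent from $w_i$ over $M$. Then there is $e$, independent from $w_0,\dots,w_{m-1}$ over $M$, such that $e\equiv_{Mw_i}e_i$ for all $i$.
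\end{fact}

Next we recall some topological dynamics, for which \cite{Aus} is a reference. Let $M$ be a model and $\Gamma$ a subgroup of $G(M)$. Left translation by $\Gamma$ on $Z(M)$ extends to an action of the semigroup $\beta\Gamma$ of ultrafilters on $\Gamma$, by $up=\lim_{\gamma\to u}\gamma p$. The map $u\mapsto up$ is continuous, and $(uv)p=u(vp)$. Every nonempty closed left ideal of $\beta\Gamma$ contains an idempotent. Two types $p,q$ are \emph{proximal} if $up=uq$ for some $u$, or equivalently for some idempotent $u$. The action is \emph{distal} if proximal types are equal, that is, if $vp=p$ for all $p$ and all idempotents $v$.

\begin{defi}
A definable set $X\subseteq G$ is \emph{$n$-dependent} if for some $m$ there are no $a^l_i\in G$ (for $1\le l\le n$ and $i\in[m]$) such that every $S\subseteq[m]^n$ has the form
$$S=\{c\in[m]^n: a^1_{c_1}\cdots a^n_{c_n}z\in X\}\quad\text{for some }z\in G.$$
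\end{defi}

This is Shelah's notion of $n$-dependence (see \cite{CPT}) for the relation $y_1\cdots y_nx\in X$. So if $T$ is $n$-dependent then every definable subset of $G$ is. Left translates of an $n$-dependent set are $n$-dependent.

\begin{defi}
Let $k,m\ge1$.
\newline
(i) A \emph{$k$-box over $A$} is a family $(a^1_{c_1}\cdots a^k_{c_k}:c\in[m]^k)$, where the $km$ elements $a^l_i$ form a generic tuple over $A$. It \emph{realizes} the map $\sigma:[m]^k\to Z(A)$ given by $\sigma(c)=\tp(a^1_{c_1}\cdots a^k_{c_k}/A)$.
\newline
(ii) Let $d\in[m]^k$. A \emph{frame at $d$ over $A$} is a family $e=(e_c:c\in[m]^k)$ with $e_c=e^1_{c_1}\cdots e^k_{c_k}$, where $e^l_{d_l}=1$ for each $l$ and the remaining $e^l_i$ form a generic tuple over $A$.
\end{defi}

In (ii) we have $e_d=1$. Each $e^l_i$ is one of the $e_c$, so we may identify a frame with its underlying generic tuple.

\begin{lemma}\label{frames}
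Fix $k,m\geq 1$ and $d\in[m]^k$.
\newline
(i) The $k$-boxes over $A$ are exactly the families $(e_cw)_c$, where $w$ is generic over $A$ and $e$ is a frame at $d$ over $Aw$.
\newline
(ii) The $(k+1)$-boxes over $A$ are exactly the families $(e_cw_i)_{c,i}$, where $\bar w=(w_i:i\in[m])$ is generic over $A$ and $e$ is a frame at $d$ over $A\bar w$.
\newline
(iii) Every constant map $[m]^k\to Z(A)$ is realized by a $k$-box over $A$.
\end{lemma}
\begin{proof}
Given elements $a^l_i\in G$, put $u_0=1$, $u_l=u_{l-1}a^l_{d_l}$ and $e^l_i=u_{l-1}a^l_iu_l^{-1}$ for $1\le l\le k$. Then $e^l_{d_l}=1$ and $a^1_{c_1}\cdots a^k_{c_k}=e_cu_k$. The tuple consisting of $u_1,\dots,u_k$ and the $e^l_i$ with $i\ne d_l$ is obtained from $(a^l_i)$ by elementary moves. So one of these tuples is generic over $A$ iff the other is. This gives (i), with $w=u_k$: for the converse direction, extend $(e,w)$ to a generic tuple by adding $u_1,\dots,u_{k-1}$, and solve for the $a^l_i$. For (ii), make the further moves replacing $a^{k+1}_i$ by $w_i=u_ka^{k+1}_i$, and for the converse add $u_1,\dots,u_k$.

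Part (iii) is clear for $k=1$. Suppose that all entries of the $k$-box $(e_cw)_c$ realize $p$. Take $w_0,\dots,w_{m-1}$ realizing $\tp(w/Ae)$ and independent over $Ae$. Then $(e,\bar w)$ is generic over $A$. By (ii), $(e_cw_i)_{c,i}$ is a $(k+1)$-box, and all its entries realize $p$.
\end{proof}

\section{Main result}

\begin{prop}\label{main}
Let $M$ be a model, $\Gamma$ a subgroup of $G(M)$, and $v\in\beta\Gamma$ an idempotent. Let $\sigma,\sigma':[m]^k\to Z(M)$ satisfy $v\sigma(c)=v\sigma'(c)$ for all $c$. If $\sigma$ is realized by a $k$-box over $M$, then so is $\sigma'$.
\end{prop}
\begin{proof}
Fix $\Gamma$, $v$ and $m$. We argue by induction on $k$, for all models containing $\Gamma$ at once. A $1$-box is just a generic tuple, so for $k=1$ every map is realized.

Assume the statement for $k$, and let $\sigma,\sigma':[m]^k\times[m]\to Z(M)$ be as in the hypothesis. We can pass from $\sigma$ to $\sigma'$ by changing one column $\{d\}\times[m]$ at a time. So we may assume that for some $d\in[m]^k$ we have $\sigma(c,i)=\sigma'(c,i)$ whenever $c\ne d$.

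Call an $m$-tuple $\bar w$, generic over $M$, \emph{good} if there is a frame $e$ at $d$ over $M\bar w$ such that
$$\tp(e_cw_i/M)=\sigma(c,i)\quad\text{for all }c\ne d\text{ and all }i\in[m].$$
By Lemma \ref{frames}(ii), $\sigma$ is realized iff there is a good $\bar w$ with $w_i\models\sigma(d,i)$ for all $i$. The same holds for $\sigma'$, with the same meaning of ``good''.

\vspace{2mm}
\noindent
{\bf Claim 1.} \emph{If $\bar w$ and $\bar w'$ are generic over $M$, $w_i\equiv_Mw'_i$ for each $i$, and $\bar w$ is good, then $\bar w'$ is good.}

\vspace{1mm}
Let $e$ witness that $\bar w$ is good. For each $i$ choose $e^{(i)}$ with $(e^{(i)},w'_i)\equiv_M(e,w_i)$. The $e^{(i)}$ have the same type over $M$, and $e^{(i)}$ is independent from $w_i'$ over $M$. Fact \ref{IT} gives $e'$, independent from $\bar w'$ over $M$, such that $(e',w'_i)\equiv_M(e,w_i)$ for all $i$. Then $e'$ is a frame at $d$ over $M\bar w'$, and $e'_cw'_i\equiv_Me_cw_i$ for all $c$ and $i$. This proves the claim.

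\vspace{2mm}
\noindent
{\bf Claim 2.} \emph{For every $m$-tuple $\bar w$ generic over $M$ there is $\bar w^*$, generic over $M$, such that $\tp(w^*_i/M)=v\tp(w_i/M)$ for all $i$, and $\bar w^*$ is good iff $\bar w$ is.}

\vspace{1mm}
Put $h_i=w_0^{-1}w_i$, so that $h_0=1$ and $(w_0,h_1,\dots,h_{m-1})$ is generic over $M$. Choose a model $N\supseteq M\bar h$ independent from $w_0$ over $M\bar h$. Then $q=\tp(w_0/N)$ lies in $Z(N)$, and hence so does $vq$. Let $w_0^*$ realize $vq$ and put $w_i^*=w_0^*h_i$. The tuple $(w^*_0,h_1,\dots,h_{m-1})$ is generic over $M$, so $\bar w^*$ is too. If $X\subseteq G$ is $M$-definable, then
$$w_i^*\in X\iff Xh_i^{-1}\in vq\iff\{\gamma\in\Gamma:\gamma w_i\in X\}\in v.$$
Thus $\tp(w^*_i/M)=v\tp(w_i/M)$.

Suppose that $\bar w$ is good, witnessed by $e$. Moving $e$ over $M\bar w$, we may assume that it is a frame over $Nw_0$. By Lemma \ref{frames}(i), $(e_cw_0)_c$ is a $k$-box over $N$, and its entry at $d$ realizes $q$. As $v(vq)=vq$, the induction hypothesis over $N$ gives a $k$-box over $N$ whose entry at $d$ realizes $vq$, and whose entry at each $c\neq d$ realizes $\tp(e_cw_0/N)$. After an automorphism over $N$, its entry at $d$ is $w_0^*$. By Lemma \ref{frames}(i) it is then $(e^*_cw^*_0)_c$ for some frame $e^*$ at $d$ over $Nw_0^*$. For $c\ne d$ we have $e^*_cw^*_0\equiv_Ne_cw_0$. Multiplying on the right by $h_i\in N$ gives $e^*_cw^*_i\equiv_Me_cw_i$. So $e^*$ witnesses that $\bar w^*$ is good. The converse is proved in the same way, with the roles of $q$ and $vq$ exchanged. This proves the claim.

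\vspace{2mm}
Now take a good $\bar w$ with $w_i\models\sigma(d,i)$, and any $\bar w'$ generic over $M$ with $w'_i\models\sigma'(d,i)$. Apply Claim 2 to each, obtaining $\bar w^*$ and $\bar w'^*$. Then $\bar w^*$ is good. For each $i$, both $w_i^*$ and $w_i'^*$ realize $v\sigma(d,i)=v\sigma'(d,i)$. So $\bar w'^*$ is good by Claim 1, and hence $\bar w'$ is good. Therefore $\sigma'$ is realized.
\end{proof}

\begin{cor}\label{distal}
Let $M$, $\Gamma$ and $v$ be as above, and let $X\subseteq G$ be $M$-definable and $n$-dependent for some $n$. Then for every $p\in Z(M)$ we have $X\in p$ iff $X\in vp$. In particular, if $T$ is $n$-dependent then $\Gamma$ acts distally on $Z(M)$.
\end{cor}
\begin{proof}
Suppose not, and write $\{p,vp\}=\{q_0,q_1\}$ with $X\in q_1$ and $X\notin q_0$. Note that $vq_0=vq_1=vp$. Given $m$, let $m'=2^{m^n}$ and list the subsets of $[m]^n$ as $(S_j:j\in[m'])$. Define $\sigma:[m']^n\times[m']\to Z(M)$ by $\sigma(c,j)=q_1$ if $c\in S_j$, and $\sigma(c,j)=q_0$ otherwise. The constant map with value $p$ is realized, by Lemma \ref{frames}(iii), so $\sigma$ is realized by Proposition \ref{main}. This yields elements $a^l_i$ and $z_j$ of $G$ such that, for $c\in[m]^n$, we have $a^1_{c_1}\cdots a^n_{c_n}z_j\in X$ iff $c\in S_j$. As $m$ was arbitrary, $X$ is not $n$-dependent.
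\end{proof}

\section{Generics in simple $n$-dependent groups}

We continue to assume that $T$ is simple, and we now also assume
\begin{center}
$(*)$\quad every definable subset of $G$ is $n$-dependent for some $n$.
\end{center}
This holds whenever $T$ is $n$-dependent, but in $(*)$ the number $n$ may vary with the set.

Distal actions of finitely generated groups on zero-dimensional compact spaces are equicontinuous \cite{AGW}. The next proposition combines this with Corollary \ref{distal}, and we include the argument.

\begin{prop}\label{finite}
Let $X\subseteq G$ be definable and let $\Gamma\le G$ be finitely generated. Then the sets $\gamma X$, for $\gamma\in\Gamma$, fall into finitely many $\sim$-classes.
\end{prop}
\begin{proof}
Let $M$ be a model containing $\Gamma$ and the parameters of $X$. For $p\in Z(M)$ define $\omega_p\in\{0,1\}^\Gamma$ by $\omega_p(\delta)=1$ iff $X\in\delta p$. Then $\omega_{\gamma p}(\delta)=\omega_p(\delta\gamma)$. Corollary \ref{distal}, applied to the translates of $X$, gives $\omega_{vp}=\omega_p$ for every idempotent $v\in\beta\Gamma$. The $\sim$-class of $\delta^{-1}X$ is determined by the set of those $\omega_p$ which take the value $1$ at $\delta$. So it is enough to show that $\Omega=\{\omega_p:p\in Z(M)\}$ is finite.

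Suppose that $\Omega$ is infinite. Fix a finite symmetric generating set of $\Gamma$, with word length $|\cdot|$ and balls $B_r$. For each $r\geq 1$ there are two distinct members $\omega_{p_r},\omega_{q_r}$ of $\Omega$ which agree on $B_r$. Let $\delta$ be an element of least length $\ell>r$ at which they differ. Replace $p_r,q_r$ by $\delta p_r,\delta q_r$. Now $\omega_{p_r}(1)\ne\omega_{q_r}(1)$, while the two functions agree at every $x$ with $|x\delta|<\ell$. For $1\le t\le r$, let $\gamma_{r,t}\in B_t$ be the inverse of the product of the first $t$ letters of a shortest word for $\delta$. Then $|\gamma_{r,t}\delta|=\ell-t$, so $\omega_{p_r}$ and $\omega_{q_r}$ agree on $B_{t-1}\gamma_{r,t}$.

Take limits in $r$ along a nonprincipal ultrafilter. As each $B_t$ is finite, we obtain $p,q\in Z(M)$ and $\gamma_t\in\Gamma$ such that $\omega_p(1)\ne\omega_q(1)$, while $\omega_{\gamma_tp}$ and $\omega_{\gamma_tq}$ agree on $B_{t-1}$ for every $t$. The set $\{u\in\beta\Gamma:\omega_{up}=\omega_{uq}\}$ is a closed left ideal, and it contains any cluster point of the sequence $(\gamma_t)$. So it contains an idempotent $v$. Then $\omega_p=\omega_{vp}=\omega_{vq}=\omega_q$, a contradiction.
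\end{proof}

\begin{prop}\label{amenable}
$G$ is definably amenable. In fact there is a Keisler measure on $G$ which is invariant under both left and right translation.
\end{prop}
\begin{proof}
Let $\mathcal X$ be a finite family of definable subsets of $G$, and $\Gamma$ a finitely generated subgroup. Applying Proposition \ref{finite} to $X^{-1}$ gives the same statement for right translates of $X$. So the sets $\gamma X\gamma'$, with $X\in\mathcal X$ and $\gamma,\gamma'\in\Gamma$, generate a Boolean algebra $\mathcal B$ for which $\mathcal B/{\sim}$ is finite. This quotient is nontrivial because $G$ is generic.

For each atom of $\mathcal B/{\sim}$ choose a global generic type containing it, and let $\mu$ be the average of these types. For $Y\in\mathcal B$, the number $\mu(Y)$ is the proportion of atoms lying below $Y$. Left and right translations by $\Gamma$ permute the atoms, so $\mu(\gamma X\gamma')=\mu(X)$ for $X\in\mathcal X$ and $\gamma,\gamma'\in\Gamma$. Since $\mathcal X$ and $\Gamma$ were arbitrary, the result follows from compactness of the space of Keisler measures on $G$.
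\end{proof}

\begin{prop}\label{syndetic}
For a definable set $X\subseteq G$ the following are equivalent:
\newline
(i) $X$ is generic, that is, no left translate of $X$ forks over $\emptyset$,
\newline
(ii) finitely many left (equivalently, right) translates of $X$ cover $G$,
\newline
(iii) $\mu(X)>0$ for every left invariant Keisler measure $\mu$ on $G$,
\newline
(iv) $\mu(X)>0$ for some left invariant Keisler measure $\mu$ on $G$.
\end{prop}
\begin{proof}
Genericity is preserved by inversion, so it suffices to treat left translates in (ii). We begin with a standard observation, which uses only simplicity.

\vspace{2mm}
\noindent
$(\dagger)$ If $D\subseteq G$ is definable and nongeneric, then there are $k$ and $g_0,g_1,\ldots\in G$ such that any $k$ of the sets $g_i^{-1}D$ have empty intersection.

\vspace{2mm}
Indeed, let $D$ be defined over $M$, and let $(g_\alpha:\alpha<|T|^+)$ be a Morley sequence over $M$ in a generic type. Suppose that some $z\in G$ satisfies $g_\alpha z\in D$ for all $\alpha$. By local character there is $\alpha$ such that $z$ is independent from $g_\alpha$ over $Mg_{<\alpha}$. Then $g_\alpha$ is generic over $Mz$, so $g_\alpha z\in D$ is generic over $M$, which is impossible. Now $(\dagger)$ follows by compactness and indiscernibility.

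Clearly (ii) implies (iii), and (iii) implies (iv) by Proposition \ref{amenable}. If $X$ is nongeneric and $\mu$ is left invariant, then $(\dagger)$ gives $r\mu(X)\le k$ for all $r$. So (iv) implies (i).

\vspace{2mm}
\noindent
(i) implies (ii): For finite $F\subseteq G$ let $Y_F=G\setminus F^{-1}X$. If some $Y_F$ is nongeneric, then by $(\dagger)$ finitely many translates of $F^{-1}X$ cover $G$, and we are done. So suppose that $X$ and all the $Y_F$ are generic.

We construct generic sets $X=W_0\supseteq W_1\supseteq\cdots$ and elements $g_1,g_2,\ldots$ of $G$. At stage $t\geq 1$, let $F_t$ be the set of products of at most $t$ factors from $g_1^{\pm1},\dots,g_{t-1}^{\pm1}$, including $1$. Let $A$ be a set over which $W_{t-1}$ and $Y_{F_t}$ are defined. Choose a pair $(x,y)\in W_{t-1}\times Y_{F_t}$ generic over $A$, and put $g_t=yx^{-1}$. Then $x$ is generic over $Ag_t$, so $W_t=W_{t-1}\cap g_t^{-1}Y_{F_t}$ is generic.

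Let $\Gamma=\bigcup_tF_t$, the group generated by the $g_t$. Let $M$ be a model containing $\Gamma$ and the parameters of $X$, and let $p\in Z(M)$ contain all the $W_t$. For each $\gamma\in\Gamma$ we have $X\notin\gamma g_tp$ for all large $t$. So the closed left ideal
$$\{u\in\beta\Gamma: X\notin\gamma up\text{ for all }\gamma\in\Gamma\}$$
is nonempty, and contains an idempotent $v$. Then $X\in p$ and $X\notin vp$, contradicting Corollary \ref{distal}.
\end{proof}

As usual, $G^{00}_A$ denotes the smallest subgroup of bounded index in $G$ which is type-definable over $A$, and $G^0_A$ the intersection of the $A$-definable subgroups of finite index.

\begin{cor}
$G^{00}_A=G^0_A$ for every $A$.
\end{cor}
\begin{proof}
Let $K=G/G^{00}_A$, a compact group in the logic topology. Choose a model $M\supseteq A$ containing a representative of each coset. The natural map $\pi:Z(M)\to K$ is continuous and $G(M)$-equivariant, and $G(M)$ acts transitively on $K$. Let $Z_0$ be a minimal subflow of $Z(M)$. It is distal by Corollary \ref{distal}, and $\pi(Z_0)=K$. A homomorphism between minimal distal flows is an open map \cite[Chapter 7]{Aus}. So the images of the clopen subsets of $Z_0$ are clopen, and they form a base for $K$. Hence $K$ is profinite.

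The preimage in $G$ of an open subgroup of $K$ is a definable subgroup $H$ of finite index containing $G^{00}_A$. It has boundedly many, hence finitely many, conjugates under automorphisms fixing $A$. Their intersection is $A$-definable, so $G^0_A\le H$. The groups $H$ intersect in $G^{00}_A$, which gives the result.
\end{proof}

A group is \emph{uniformly locally finite} if for each $d$ there is a finite bound on the orders of its $d$-generated subgroups. Such a group has finite exponent.

\begin{cor}\label{ulf}
Suppose that $G$ is definable. Let $\phi(x,y)$ be a formula, and write $X_b$ for the subset of $G$ defined by $\phi(x,b)$. Then
\newline
(i) the set of $b$ for which $X_b$ is generic is definable,
\newline
(ii) there is a definable normal subgroup $N$ of $G$ such that $G/N$ is uniformly locally finite and $gX_b\sim X_b$ for all $g\in N$ and all $b$.
\end{cor}
\begin{proof}
(i) The set is type-definable by Fact \ref{generics}(iv). By Proposition \ref{syndetic} it is also the union, over $r$, of the definable sets of those $b$ for which $r$ translates of $X_b$ cover $G$. Apply compactness.

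(ii) Enlarging the family, we may assume that it is closed under left translation. Let $N$ be the kernel of the action of $G$ on the $\sim$-classes of the $X_b$. By (i), applied to symmetric differences, $\sim$ is definable on this family, so $N$ is definable.

Fix $d$. The orbit of the class of $X_b$ under $\langle g_1,\dots,g_d\rangle$ has at most $s$ elements iff the words of length at most $s$ in the $g_i^{\pm1}$ produce at most $s$ classes. This is a definable condition on $(g_1,\dots,g_d,b)$. By Proposition \ref{finite} and compactness, a single $s$ works for all such tuples. So the kernel of any homomorphism from the free group of rank $d$ to $G/N$ contains the intersection of all subgroups of index at most $s$. This intersection has finite index, depending only on $d$ and $s$.
\end{proof}

\begin{cor}
Let $K$ be an infinite field definable in a simple $n$-dependent theory. Then $(K,+)$ has a unique global generic type, which is also the unique global generic type of $K^\times$.
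\end{cor}
\begin{proof}
Name the parameters defining $K$, and let $G$ be the group of affine maps $t\mapsto at+b$ with $a\neq0$. For definable $X\subseteq K$ put $\tilde X=\{g\in G:g(0)\in X\}$. The map $X\mapsto\tilde X$ commutes with Boolean operations and with the left actions of $G$. By Proposition \ref{syndetic}, $\tilde X$ is generic in $G$ iff finitely many affine images of $X$ cover $K$. Affine maps preserve additive genericity, so this holds iff $X$ is additively generic.

Let $N$ be given by Corollary \ref{ulf} for the set $\tilde X$, and let $r$ be the exponent of $G/N$. Choose $a\in K^\times$ with $a^r\ne1$. The map $t\mapsto a^rt$ lies in $N$. Its commutators with translations exhaust the translations, so these all lie in $N$. Hence $X+b\sim X$ in $(K,+)$ for every $b$. If $X$ is additively generic, then finitely many additive translates of $X$ cover $K$, and so $X\sim K$. This proves that there is only one additive generic type.

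Finally, if $Y\subseteq K^\times$ is multiplicatively generic, then finitely many dilates of $Y$ cover $K^\times$, so $Y$ is additively generic. Thus every multiplicative generic type is the additive one.
\end{proof}

\begin{rem}
(i) Proposition \ref{finite}, and the equivalence of (i) and (ii) in Proposition \ref{syndetic} for left translates, need $n$-dependence only for the set $X$ itself. So in an arbitrary simple theory, the proof of Proposition \ref{amenable} gives a left invariant measure on the Boolean algebra generated by those definable subsets of $G$ which are $n$-dependent for some $n$. In particular, any definable paradoxical decomposition in a simple theory, such as those of \cite{CHK} and \cite{Che}, must use a set which is $n$-dependent for no $n$.
\newline
(ii) The quotient in Corollary \ref{ulf} need not be finite. An infinite-dimensional vector space over a finite field with a nondegenerate alternating form is simple and $2$-dependent (see \cite{Hem}). For the formula $\langle x,y\rangle=0$, the only possible $N$ is $\{0\}$.
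\newline
(iii) In a stable group the invariant Keisler measure is unique. We have not proved uniqueness in the present setting.
\end{rem}

\end{document}
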